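\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A micro-macro parareal algorithm with recoupling:\\ application to slow-fast stochastic dynamics over long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

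\begin{abstract}
We introduce a micro-macro parareal algorithm that generates one long trajectory of a nonlinear slow-fast stochastic system. The coarse propagator is one Euler step of a low-dimensional effective dynamics. The fast dynamics is only assumed to mix in law, and no convexity is assumed at either level. Consider $N$ subintervals of length $\dt$, a scale separation $\eps$ and an error $\beta$ in the effective drift. We prove that more than $k$ iterations are needed with probability at most $Nq^k$, where $q=C(\sqrt{\eps/\dt}+\sqrt{\dt}+\beta)$ does not depend on the time horizon $T$. All iterations together use only $1+O(q)$ times the microscopic work of a sequential simulation. For a scalar reaction coordinate, the convergence factor is polynomial in the height of the free energy barriers, although the mixing time can be exponential in it. The computed slow path has the law of the sequential one, up to an exponentially small error in total variation. If the fast solver regenerates, the whole trajectory is exact in law. The $T/\eps$ consecutive microscopic steps of a direct simulation are thus replaced by polylogarithmically many.
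\end{abstract}

\section{Introduction}

Molecular simulation often calls for a very long trajectory of a high-dimensional stochastic system, of which only a few slow coordinates are observed. The fast coordinates dictate the time step, and the steps have to be made one after the other. A closed equation for the slow coordinates, the \emph{effective dynamics}~\cite{LL10,PS08}, is cheap to simulate, but its statistics are not those of the original system. We show here that it can serve as a predictor with which the original system is simulated in parallel in time.

Our starting point is the parareal algorithm~\cite{LMT01}. It splits $[0,T]$ into $N$ subintervals of length $\dt$, and combines a fine propagator $\F$ with a coarse propagator $\C$ through
\begin{equation}\label{eq:parareal}
u^{n+1}_{k+1}=\C(u^n_{k+1})+\F(u^n_k)-\C(u^n_k),
\end{equation}
where $n$ counts the subintervals and $k$ the iterations. The $N$ fine propagations of an iteration can be run concurrently. In the micro-macro version of Legoll, Leli\`evre and Samaey~\cite{LLS13}, $\C$ acts on the slow variables alone, and a \emph{matching operator} supplies the fast ones. For linear singularly perturbed ordinary differential equations, these authors proved that $k$ iterations reduce the error by a factor of order $\eps^{k/2}$, with a constant that depends on $k$, $\dt$ and $T$. They left open the role of $\dt$, and the extension to high-dimensional stochastic differential equations with an effective dynamics as coarse model.

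This extension meets three obstacles. First, the fast variables forget their initial condition in law, but need not do so when two copies are driven by the same noise. Second, the slow dynamics is not contractive and is usually metastable, so that a small correction can send the rest of the trajectory into another well. Third, $K$ iterations of~\eqref{eq:parareal} cost about $K$ sequential simulations.

In this article, we give up the trajectory associated with a prescribed noise and ask only for its law. The noise may then be changed, provided that its law is preserved. We use this freedom to make the fine and coarse propagators return \emph{identical} macroscopic states most of the time. When they differ, we steer the corrected coarse trajectory back onto the previous one, and we keep all the fine computations beyond the meeting point. The matching operator draws the fast variables from their conditional law given the recent past of the slow ones. We obtain the following results, where $\eps$ is the microscopic time step and $\beta$ the error in the effective drift.
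\begin{itemize}
\item The algorithm stops after a random number $K$ of iterations, and
\[
\PP(K>k)\le Nq^k,\qquad q=C\Big(\sqrt{\eps/\dt}+\sqrt{\dt}+\beta\Big),
\]
as soon as $q\le1/2$, with $C$ independent of $T$. The expected number of fine propagations, summed over all iterations, is at most $N(1+2q)$ (Theorem~\ref{thm:main}).
\item For a scalar reaction coordinate, similar bounds hold with a constant $C$ that is polynomial in the barrier height. The convergence factor is thus not governed by the mixing time of the slow dynamics (Theorem~\ref{thm:main}, case (S)).
\item The law of the entire slow path is that of the sequential simulation, up to $3N\exp(-c\sqrt{\dt/\eps})$ in total variation (Theorem~\ref{thm:law}). An accuracy $\eta$ then requires $O(\log^3(T/\eps\eta))$ consecutive microscopic steps, for horizons up to $\exp(c/\sqrt\eps)$ (Corollary~\ref{cor:cost}).
\item If the fast solver regenerates, the slow and fast trajectories are exact in law for every $T$, and $O(\log(T/\eps))$ consecutive microscopic steps suffice (Theorem~\ref{thm:exact}). This dependence on $T$ is optimal (Remark~\ref{rem:lower}).
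\end{itemize}
As is customary for parareal, the reference is the sequential fine solver, and the cost is measured in microscopic steps. The low-dimensional coarse sweeps remain sequential.

\medskip

A micro-macro parareal method for the time marginals of slow-fast diffusions was studied numerically in~\cite{LLMS20}. The convergence proofs in~\cite{BVS24,BVS25} concern linear equations and the moments of an Ornstein--Uhlenbeck process. Pathwise versions of~\eqref{eq:parareal}, with a fixed noise, are analyzed in~\cite{Eng09,BW20}. For molecular dynamics their convergence deteriorates on long intervals, which led to the adaptive time slabs of~\cite{LLSh22,GLLP22}. For deterministic chaotic systems, a relaxation based on shadowing, with a locally linear convergence, has recently been proposed~\cite{Var26}. We know of no earlier convergence theorem for a micro-macro parareal method applied to nonlinear slow-fast stochastic dynamics with nonconvex fast and slow parts.

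Several of our ingredients come from other areas. Speculative sampling checks a cheap draft against an expensive model by a maximal coupling~\cite{DB25}, and has been applied to molecular dynamics in~\cite{Kos26}. Maximal couplings between successive drafts are used in~\cite{So25}. Neal~\cite{Neal} parallelizes a Markov chain by rerunning segments until they coalesce. Parallel trajectory splicing~\cite{Per16} joins segments by means of quasi-stationary distributions. Section~\ref{sec:compare} compares these methods with ours. The proofs use reflection couplings and concave distances~\cite{LR86,Ebe16,EM19}, sticky couplings~\cite{EZ19,DEEGM}, a Poisson equation for the averaging error~\cite{LLO17}, and the Dobrushin approach to filter stability~\cite{DMG01}.

\medskip

Section~\ref{sec:model} introduces the model and two estimates on it, whose proofs are in Appendix~\ref{sec:app}. The algorithm is described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:exact} treats exact simulation, and Section~\ref{sec:concl} discusses what remains open.

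\section{Model problem}\label{sec:model}

The example to keep in mind is
\begin{equation}\label{eq:sde}
dx=b(x,y)\,dt+dW,\qquad dy=\frac{\kappa}{\eps}\,b^{\rm f}(x,y)\,dt+\sqrt{\frac{\kappa}{\eps}}\,dB,
\end{equation}
with independent Brownian motions $W$ and $B$, discretized with the time step $\eps$. The fixed number $\kappa$ sets how finely the fast scale is resolved. More generally, the \emph{microscopic model} is the Markov chain
\begin{equation}\label{eq:micro}
x_{j+1}=x_j+\eps\, b(x_j,y_j)+\sqrt\eps\,\gamma_{j+1},\qquad y_{j+1}\sim Q_{x_j}(y_j,\cdot),
\end{equation}
started from $(x^{\rm in},y^{\rm in})$. Here $x_j\in\RR^s$, the fast variable $y_j$ lies in an arbitrary Polish space, and $Q_x$ is a Markov kernel. The $\gamma_j$ are independent standard Gaussian vectors, independent of the random numbers used in the fast steps. Both $b$ and $Q$ are $\mathbb Z^s$-periodic in $x$, and we write $\TT^s=\RR^s/\mathbb Z^s$.

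Let $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$. We assume that there are $\Lambda\ge1$ and an integer $1\le r\le\Lambda$ such that, for all $x,x',y,y'$,
\begin{gather}
|b(x,y)|\le\Lambda,\quad |b(x,y)-b(x',y)|\le\Lambda|x-x'|,\quad \|Q_x(y,\cdot)-Q_{x'}(y,\cdot)\|\le\Lambda|x-x'|,\label{ass:lip}\\
\|Q_x^r(y,\cdot)-Q_x^r(y',\cdot)\|\le 1/4.\label{ass:mix}
\end{gather}
These assumptions hold for the Euler--Maruyama discretization of~\eqref{eq:sde} with $y\in\TT^d$, whenever $b$ and $b^{\rm f}$ are bounded and Lipschitz in $x$. The dimension $d$ enters our bounds only through $\Lambda$. Throughout, $C$ denotes a constant that depends only on $s$.

By~\eqref{ass:mix}, $Q_x$ has a unique invariant measure $\mu_x$. The averaged drift is $\overline b(x)=\int b(x,y)\,\mu_x(dy)$. The \emph{macroscopic model} is
\begin{equation}\label{eq:macro}
d\xi=\tilde b(\xi)\,dt+dW,\qquad \xi\in\TT^s,
\end{equation}
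where $\tilde b$ is any approximation of $\overline b$ that is bounded by $\Lambda$ and $\Lambda$-Lipschitz. We set $\beta=\sup|\tilde b-\overline b|$.

\begin{lem}\label{lem:avg}
Let $\eps\le t\le\Lambda^{-2}$ and $J\eps\le t$. For any initial state $(x_0,y_0)$,
\[
\EE\Big|\eps\sum_{j<J}\big(b(x_j,y_j)-\overline b(x_0)\big)\Big|\le C\Lambda^3\big(\sqrt{\eps t}+t^{3/2}\big).
\]
\end{lem}

The second estimate says that a short piece of the slow path contains nearly all that its past reveals about the fast variable. Let $v_j=(x_j-x_{j-1})/\sqrt\eps$ denote the normalized increments. Given $x$ and $v=(v_1,\dots,v_\ell)\in(\RR^s)^\ell$, reconstruct a path by $\hat x_\ell=x$ and $\hat x_{i-1}=\hat x_i-\sqrt\eps\,v_i$. Along this path, run the fast chain
\begin{equation}\label{eq:trial}
\hat y_0=y^{\rm in},\qquad \hat y_i\sim Q_{\hat x_{i-1}}(\hat y_{i-1},\cdot),\qquad 1\le i\le \ell,
\end{equation}
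and give it the weight
\[
L=\prod_{i=1}^\ell\exp\Big(\sqrt\eps\,v_i\cdot b(\hat x_{i-1},\hat y_{i-1})-\frac\eps2|b(\hat x_{i-1},\hat y_{i-1})|^2\Big).
\]
Let $\pi_{x,v}(E)=\EE[L\one_{\hat y_\ell\in E}]/\EE[L]$. We call $v$ \emph{regular} if $\sum_i|v_i|\le4s\ell$.

\begin{lem}\label{lem:filter}
Assume $80s\Lambda^2\ell\sqrt\eps\le1$. If $v$ is regular, then $2/3\le L\le4/3$. For the chain~\eqref{eq:micro} and $j\ge\ell$, the vector $v=(v_{j-\ell+1},\dots,v_j)$ is regular with probability at least $1-e^{-\ell}$. On this event,
\[
\big\|\,\mathrm{Law}(y_j\mid x_0,\dots,x_j)-\pi_{x_j,v}\big\|\le2^{-\lfloor\ell/r\rfloor}.
\]
\end{lem}

\section{Micro-macro parareal algorithm}\label{sec:alg}

\subsection{Notation}

Each subinterval consists of $M$ microscopic steps, so that $\dt=M\eps$ and $T=N\dt$. We set
\[
\ell=\lfloor\sqrt M\rfloor,\qquad p=\lceil M\dt\rceil,\qquad J=M-p-\ell .
\]
We assume $M\ge16$ and $\dt\le1/2$, which gives $J\ge0$.

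\paragraph{Coupling of Gaussian increments.}
Let $\varphi_t$ be the density of $\mathcal N(0,t\,\mathrm{Id})$. For $z\neq0$ and $e=z/|z|$, the reflection-maximal coupling~\cite{EM19,BEZ20} is the random map
\[
\Sc_{z,t}(g)=\begin{cases}g-z&\text{with probability }\min\{1,\varphi_t(g-z)/\varphi_t(g)\},\\ g-2(e\cdot g)e&\text{otherwise.}\end{cases}
\]
We let $\Sc_{0,t}$ be the identity. For a Brownian motion $W$, define
\begin{equation}\label{eq:refl}
\tau=\inf\{t:\,2e\cdot W_t=|z|\},\qquad W'_t=W_t-2(e\cdot W_{t\wedge\tau})e,\qquad R_t=|z|-2e\cdot W_{t\wedge\tau}.
\end{equation}
Then $W'$ is a Brownian motion and $z+W'_t-W_t=R_te$. By the reflection principle, $\PP(\tau\le t\mid W_t=g)$ is the probability appearing in $\Sc_{z,t}$. Hence, if $g\sim\mathcal N(0,t\,\mathrm{Id})$ and $g'=\Sc_{z,t}(g)$, the pair $(g,g')$ has the law of $(W_t,W_t')$. In particular $g'$ has the same law as $g$.

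Set $\psi_0=\one_{(0,\infty)}$ and $\psi_t(\rho)=\PP(|\mathcal N(0,t)|<\rho/2)$, so that $\PP(\tau>t)=\psi_t(|z|)$. The function $\psi_t$ vanishes at $0$, is increasing and is $t^{-1/2}$-Lipschitz. Since $R$ is a martingale and a Markov process,
\begin{equation}\label{eq:gap}
\EE|z+g'-g|=|z|,\qquad \EE\,\psi_{t'}(|z+g'-g|)=\psi_{t+t'}(|z|)\quad(t'\ge0).
\end{equation}

\paragraph{Restriction and matching operators.}
A \emph{macroscopic state} is a pair $X=(\xi,m)$ of a position $\xi\in\TT^s$ and a memory $m$. The \emph{restriction} of a microscopic trajectory of length $M$ is
\[
\big(x_M \bmod\mathbb Z^s,\ (v_{M-\ell+1},\dots,v_M)\big).
\]
The memory may also be a fast state, as in the initial condition $X^{\rm in}=(x^{\rm in},y^{\rm in})$.

The \emph{matching operator} $\P$ associates a fast state with $X$. If $m$ is a fast state, $\P$ returns it. If $m=v$, it runs independent trials of~\eqref{eq:trial} with $x=\xi$, and accepts each with probability $\max\{1/2,\min\{1,3L/4\}\}$. It returns $\hat y_\ell$ for the first accepted trial, or for the $\ell$-th trial if none has been accepted by then. This takes at most $\ell^2\le M$ fast steps, and at most $2\ell$ on average. In the setting of Lemma~\ref{lem:filter} and for regular $v$, it is a truncated rejection sampler, so that
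\begin{equation}\label{eq:match}
\|\mathrm{Law}(\P(\xi,v))-\pi_{\xi,v}\|\le2^{-\ell}.
\end{equation}

\paragraph{Fine-scale and coarse propagators.}
The randomness of a subinterval has two independent parts. The first is the Brownian increment $g\sim\mathcal N(0,\dt\,\mathrm{Id})$. The second, denoted by $\omega$, contains standard Gaussian vectors $\zeta'_1,\dots,\zeta'_M$, and the random numbers needed for the matching, the fast steps and the couplings in~\eqref{eq:steer}. The vectors
\[
\zeta_j=\frac{g}{M\sqrt\eps}+\zeta'_j-\frac1M\sum_{i=1}^M\zeta'_i
\]
are independent and standard Gaussian, and $\sqrt\eps\sum_j\zeta_j=g$. For $X=(\xi,m)$, the coarse propagator is
\[
\C(X,g,\omega)=\big(\xi+\dt\,\tilde b(\xi)+g,\ (\zeta_{M-\ell+1},\dots,\zeta_M)\big).
\]
The fine propagator runs~\eqref{eq:micro} for $M$ steps, from a representative $x_0$ of $\xi$ and from $y_0=\P(X)$. It aims at the path $\overline x_j=x_0+\dt\,\tilde b(\xi)+\sqrt\eps(\zeta_1+\dots+\zeta_j)$, by using the noise $\gamma_j=\zeta_j$ for $j\le J$ and
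\begin{equation}\label{eq:steer}
\sqrt\eps\,\gamma_j=\Sc_{z_j,\eps}(\sqrt\eps\,\zeta_j),\qquad z_j=x_{j-1}+\eps\,b(x_{j-1},y_{j-1})-\overline x_{j-1},\qquad J<j\le M.
\end{equation}
We define $\F(X,g,\omega)$ as the restriction of this trajectory. Given the past, each $\gamma_j$ is standard Gaussian, so the trajectory has exactly the law~\eqref{eq:micro}. Moreover, $\F=\C$ whenever $x_j=\overline x_j$ for all $M-\ell\le j\le M$.

Finally, when the position at the start of a subinterval changes from $\xi$ to $\xi'$, we replace $g$ by
\begin{equation}\label{eq:recouple}
g'=\Sc_{z,\dt}(g),\qquad z=\text{a shortest representative of }\ \xi'+\dt\,\tilde b(\xi')-\xi-\dt\,\tilde b(\xi)\ \bmod\mathbb Z^s,
\end{equation}
using a fresh random number. We call this operation \emph{recoupling}. If $g'=g-z$, the two coarse propagations end at the same position.

\subsection{Algorithm 1}

We draw independent copies $\omega^n$ of $\omega$ once and for all, and write $\C^n=\C(\cdot,\cdot,\omega^n)$ and $\F^n=\F(\cdot,\cdot,\omega^n)$. The state at time $n\dt$ and iteration $k$ is $X^n_k=(\xi^n_k,m^n_k)$. The indicator $I^n_k$ tells whether subinterval $n$ needs a new fine propagation.

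\begin{alg}\label{alg}
Let $X_k^0=X^{\rm in}$ for all $k$.
\begin{enumerate}
\item Initialization: for $0\le n\le N-1$, draw $g^n_0\sim\mathcal N(0,\dt\,\mathrm{Id})$, and set $X_0^{n+1}=\C^n(X^n_0,g^n_0)$ and $I_0^n=1$.
\item To pass from iteration $k$ to iteration $k+1$:
\begin{enumerate}[a)]
\item For all $n$ with $I^n_k=1$, compute in parallel $\overline X^{n+1}_k=\F^n(X^n_k,g^n_k)$. For the other $n$, keep $\overline X_k^{n+1}=\overline X_{k-1}^{n+1}$.
\item Sweep through $n=0,\dots,N-1$. If $X^n_{k+1}=X^n_k$, set
\[
I^n_{k+1}=0,\qquad g^n_{k+1}=g^n_k,\qquad X^{n+1}_{k+1}=\overline X^{n+1}_k.
\]
Otherwise set $I^n_{k+1}=1$, obtain $g^n_{k+1}$ from $g^n_k$ by~\eqref{eq:recouple} with $(\xi,\xi')=(\xi^n_k,\xi^n_{k+1})$, and set $X^{n+1}_{k+1}=\C^n(X^n_{k+1},g^n_{k+1})$.
\end{enumerate}
\item Stop at the first $k=K$ such that $I^n_K=0$ for all $n$. Return the latest fine trajectory of each subinterval, and join the slow paths by concatenating their increments.
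\end{enumerate}
\end{alg}

Thus $K$ is the number of rounds of fine propagations. Further iterations would change nothing, so we may regard the iterates as defined for all $k$. By induction, $\overline X_k^{n+1}=\F^n(X^n_k,g^n_k)$ for all $k$ and $n$, and
\begin{equation}\label{eq:cases}
X^{n+1}_k=\C^n(X^n_k,g^n_k)\ \text{ if }I^n_k=1,\qquad X^{n+1}_k=\F^n(X^n_k,g^n_k)\ \text{ if }I^n_k=0.
\end{equation}

\subsection{Comparison of Algorithm~\ref{alg} with earlier schemes}\label{sec:compare}

When $u^n_{k+1}=u^n_k$, the update~\eqref{eq:parareal} also reduces to the stored fine value. The difference is that this equality is now the typical case.

The matching of~\cite{LLS13} keeps the fast component of the previous fine propagation. With a fixed noise, it cannot succeed under~\eqref{ass:mix} alone. Take for instance $y_{j+1}=y_j+\upsilon_{j+1}$ on the circle, with uniformly distributed $\upsilon_j$. This chain mixes in one step. Yet the error on the fast variable satisfies $e^{n+1}_{k+1}=e^n_k$, so it is shifted in time and never damped.

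Speculative sampling discards all the work beyond the first rejection, and its speed-up is at most the inverse of the rejection rate~\cite[Proposition~3.1]{Kos26}. Recoupling removes this limit. Neal's method~\cite{Neal} does reuse later segments, but it has no coarse model and must wait for copies of the full chain to coalesce. Here this takes at least of the order of $1/\eps$ steps, and exponentially more in the presence of barriers. Unlike~\cite{Per16}, we need no partition into metastable states.

\section{Analysis}\label{sec:analysis}

We first derive a recursion for the number of subintervals that have to be recomputed, then identify the law of the output, and finally estimate the convergence factor.

Everything rests on causality. Let $\G^n$ be generated by the random numbers attached to the subintervals $0,\dots,n-1$, in all iterations. Then $X^n_k$ and $I^n_k$ are $\G^n$-measurable for every $k$. The vectors $z$ used to recouple subinterval $n$ are therefore $\G^n$-measurable as well. Since $\Sc_{z,\dt}$ preserves the Gaussian law, induction on $k$ gives:
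\begin{equation}\label{eq:causal}
\text{for each $k$, the pair $(g^n_k,\omega^n)$ is independent of $\G^n$ and has the law of $(g,\omega)$.}
\end{equation}

\subsection{Error recursion formula}

For two macroscopic states $X=(\xi,m)$ and $X'=(\xi',m')$, we abbreviate
\[
\C=\C(X,g,\omega),\qquad \F=\F(X,g,\omega),\qquad \C'=\C(X',g',\omega),
\]
with $g'$ given by~\eqref{eq:recouple}. In the next lemma, $\V(X,X')$ should be thought of as the weighted number of subintervals that two coarse trajectories need to merge.

\begin{lem}\label{lem:rec}
Let $w\ge1$ be a bounded function on $\TT^s$, and let $\V\ge0$ be a bounded function with $\V(X,X)=0$. Assume that
\begin{align}
\max\{\EE\V(\C,\C'),\,\EE\V(\F,\C')\}&\le\V(X,X')-\tfrac14w(\xi')&&\text{for all }X\ne X',\label{eq:H1}\\
\EE\V(\C,\F)&\le\tfrac14\,q\,w(\xi)&&\text{for all }X.\label{eq:H2}
\end{align}
Then $a_k=\sum_{n<N}\EE[w(\xi^n_k)I^n_k]$ satisfies $a_{k+1}\le q\,a_k$.
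\end{lem}

\begin{proof}
Let $\V^n=\V(X^n_k,X^n_{k+1})$. We condition on $\G^n$ and use~\eqref{eq:cases} and~\eqref{eq:causal}, with $X=X^n_k$ and $X'=X^n_{k+1}$. If $I^n_{k+1}=1$, then $\V^{n+1}$ is $\V(\C,\C')$ or $\V(\F,\C')$, and~\eqref{eq:H1} applies. If $I^n_{k+1}=0$ and $I^n_k=1$, then $\V^n=0$ and $\V^{n+1}=\V(\C,\F)$, and~\eqref{eq:H2} applies. If both indicators vanish, then $\V^n=\V^{n+1}=0$. In all cases,
\[
\EE[\V^{n+1}\mid\G^n]\le\V^n-\tfrac14w(\xi^n_{k+1})I^n_{k+1}+\tfrac14\,q\,w(\xi^n_k)I^n_k .
\]
Take expectations and sum over $n$, using $\V^0=0$ and $\V^N\ge0$.
\end{proof}

\subsection{Local exactness and law of the output}

\begin{thm}\label{thm:law}
Assume~\eqref{ass:lip}, \eqref{ass:mix} and $80s\Lambda^2\sqrt{\dt}\le1$. Then $K\le N$. For every $j\le NM$, the law of $(x_0,\dots,x_j,y_j)$ in the output of Algorithm~\ref{alg} is within
\[
3N\,2^{-\lfloor\ell/r\rfloor}
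\]
in total variation of its law for the chain~\eqref{eq:micro}.
\end{thm}

The bound does not involve $\tilde b$. The coarse model affects the cost, but not the law of the result.

\begin{proof}
We claim that $(X^n_k,g^n_k)=(X^n_n,g^n_n)$ for $k\ge n$. This is clear for $n=0$. If it holds for $n$, then for all $k\ge n$ we have $I^n_{k+1}=0$ and $X^{n+1}_{k+1}=\F^n(X^n_n,g^n_n)$, which proves it for $n+1$. Hence $K\le N$, and the output on subinterval $n$ is the fine trajectory computed from $(X^n_n,g^n_n,\omega^n)$.

By~\eqref{eq:causal}, the output therefore has the law of the following sequential process: run~\eqref{eq:micro}, and at each step $nM$ with $1\le n<N$, replace the fast variable by a sample of $\P$ applied to the current restriction.

Consider a second process, in which the replacement is drawn from the conditional law $\mathrm{Law}(y_{nM}\mid x_0,\dots,x_{nM})$ of the chain~\eqref{eq:micro}. Such a replacement leaves the law of $(x_0,\dots,x_{nM},y_{nM})$ unchanged. By the Markov property, the vector $(x_0,\dots,x_j,y_j)$ of the second process has the exact law for every $j$.

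Run the two processes together, and couple their replacements maximally as long as they agree. Since $\ell\sqrt\eps\le\sqrt{\dt}$, Lemma~\ref{lem:filter} and~\eqref{eq:match} apply. The probability that the processes first separate at a given replacement is at most $e^{-\ell}+2^{-\lfloor\ell/r\rfloor}+2^{-\ell}$. Summing over $n$ concludes the proof.
\end{proof}

\subsection{Error bounds for Algorithm~\ref{alg}}

We distinguish two cases, each with its own constants $\Gamma$ and $A$.
\begin{itemize}
\item[(G)] \emph{General case.} We set $\Gamma=e^{2s\Lambda}$ and $A=1$.
\item[(S)] \emph{Scalar reaction coordinate.} Here $s=1$ and $\tilde b=-U'/2$ for a periodic free energy $U$, with $\min U=0$ and $\max U=H$. Note that $H\le\Lambda$. We set $\Gamma=\Lambda$ and $A=4\Lambda+4e^H/T$.
\end{itemize}

\begin{thm}\label{thm:main}
There is $C_*$, depending only on $s$, with the following property. Assume~\eqref{ass:lip} and~\eqref{ass:mix}, consider case (G) or (S), and suppose that
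\begin{equation}\label{eq:q}
q:=C_*\Lambda^3\Gamma\,\theta\le\frac12,\qquad\text{where}\quad\theta=\sqrt{\frac{\eps}{\dt}}+\sqrt{\dt}+\beta .
\end{equation}
Then, for every $N$, every initial condition and every $k\ge0$,
\[
\PP(K>k)\le A\,N\,q^k,\qquad \EE\sum_{k\ge0}\sum_{n<N}I^n_k\le N(1+2Aq).
\]
The expected total number of microscopic steps, matching included, is at most $(1+2/\ell)(1+2Aq)\,T/\eps$.
\end{thm}

The first term of $\theta$ has the form $(\eps/\dt)^{1/2}$ that was observed numerically, for a linear deterministic system, in~\cite{LLS13}. The second one reflects the single Euler step of the coarse propagator. If $\beta=0$, the bound is smallest for $\dt=\sqrt\eps$, where $q=O(\eps^{1/4})$.

In case (S), we have $q=C_*\Lambda^4\theta$. If $U$ has two wells separated by barriers of order $H$, the dynamics~\eqref{eq:macro} needs a time exponential in $H$ to equilibrate. Nevertheless, a polynomially small $\theta$ suffices, and the barrier only adds $O(H)$ iterations through $\log A$. For horizons $T\ge e^H$ we have $A\le8\Lambda$.

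\begin{cor}\label{cor:cost}
Fix $s$ and $\Lambda$. There is $c>0$ such that the following holds. Let $T\ge1$, $\eta\in(0,1)$, $\beta\le c$, $\eps\le c$ and $\log(T/\eps\eta)\le c/\sqrt\eps$. Choose $\ell=r\lceil\log_2(3T/\eps\eta)\rceil$ and $M=\ell^2$, and round the horizon up to a multiple of $\dt$. Then the computed slow path is within $\eta$ of the reference in total variation. With probability at least $1-\eta$, it is obtained with $O(\log^3(T/\eps\eta))$ consecutive microscopic steps. The expected total number of microscopic steps is
\[
\big(1+O(\ell^{-1}+\ell\sqrt\eps+\beta)\big)\,T/\eps .
\]
\end{cor}

\begin{proof}
Here $\theta=\ell^{-1}+\ell\sqrt\eps+\beta$, so~\eqref{eq:q} holds in case (G) when $c$ is small. Apply Theorem~\ref{thm:law}, and Theorem~\ref{thm:main} with $k=\lceil\log_2(N/\eta)\rceil$. Each round takes at most $2M$ consecutive steps.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. We use freely that $\Lambda^3\Gamma\sqrt{\dt}$ and $1/M$ are as small as we wish when $C_*$ is large. In case (S), this gives $\Lambda^{-4}/\dt\ge2C_*\dt^{-1/2}$ and $\Lambda\le\dt^{-1/2}$. The Gaussian tail bound then shows that, for $C_*$ large,
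\begin{equation}\label{eq:tail}
\PP\Big(\sup_{t\le\dt}|W_t|\ge10^{-5}\Lambda^{-2}\Big)\le\dt^3e^{-3\Lambda}.
\end{equation}

\subsubsection{Local error of the coarse propagator}

\begin{lem}\label{lem:local}
For every macroscopic state $X$,
\[
\EE|x_M-\overline x_M|\le C\Lambda^3\theta\,\dt,\qquad \PP(\F\ne\C)\le C\Lambda^3\theta .
\]
\end{lem}

\begin{proof}
Let $\rho_j=|x_j-\overline x_j|$. We have $x_J-\overline x_J=\eps\sum_{j<J}b(x_j,y_j)-\dt\,\tilde b(\xi)$ and $(M-J)\eps\le2\theta\dt$. Lemma~\ref{lem:avg} thus gives $\EE\rho_J\le C\Lambda^3\theta\dt$.

For $j>J$, we have $x_j-\overline x_j=z_j+\sqrt\eps(\gamma_j-\zeta_j)$ and $|z_j|\le\rho_{j-1}+\Lambda\eps$. The first identity of~\eqref{eq:gap} yields $\EE\rho_M\le\EE\rho_J+\Lambda(M-J)\eps$, which proves the first bound. The second identity yields, for $J<j\le J+p$ and $i=J+p-j$,
\[
\EE\,\psi_{i\eps}(\rho_j)=\EE\,\psi_{(i+1)\eps}(|z_j|)\le\EE\,\psi_{(i+1)\eps}(\rho_{j-1})+\Lambda\sqrt{\eps/(i+1)}.
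\]
We sum these inequalities and use $\dt\le\sqrt{p\eps}\le2\sqrt{\dt}$ to obtain
\[
\PP(\rho_{M-\ell}\ne0)\le\frac{\EE\rho_J}{\sqrt{p\eps}}+2\Lambda\sqrt{p\eps}\le C\Lambda^3\theta .
\]
If $\rho_{j-1}=0$, then $\rho_j\ne0$ with probability at most $\psi_\eps(\Lambda\eps)\le\Lambda\sqrt\eps$. The last $\ell$ steps therefore add at most $\Lambda\ell\sqrt\eps\le\Lambda\sqrt{\dt}$ to the probability that $\F\ne\C$.
\end{proof}

The factor $\dt$ in the first bound is essential. A discrepancy $\rho$ takes an expected time of order $\rho$ to heal, that is, $\rho/\dt$ subintervals. We now make this precise.

\subsubsection{Recoupling of coarse trajectories}

Let $w=1$ in case (G) and $w=e^U$ in case (S). Write $\overline w=w(\xi)+w(\xi')$. Let $\xi_+$ and $\xi'_+$ be the positions of $\C$ and $\C'$, and let $\varpi=\PP(\xi_+\ne\xi'_+)$.

\begin{lem}\label{lem:lyap}
There is a symmetric Lipschitz function $V\ge0$ on $\TT^s\times\TT^s$, vanishing on the diagonal, such that $|\nabla_\xi V(\xi,\xi')|\le32\,\Gamma w(\xi)$ almost everywhere and
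\begin{equation}\label{eq:lyap}
\EE V(\xi_+,\xi'_+)\le V(\xi,\xi')+\dt\,\overline w\,\big(\tfrac1{10}-\varpi\big)\qquad\text{for }\xi\ne\xi'.
\end{equation}
\end{lem}

In both cases we represent $(g,g')$ as $(W_{\dt},W'_{\dt})$ through~\eqref{eq:refl}. We set $P=\PP(\tau>\dt)$, so that $P\ge\varpi$.

\begin{proof}[Proof in case (G)]
Let $\lambda=3\sqrt s\Lambda$ and $f(\rho)=\Gamma(1-e^{-\lambda\rho})/\lambda$. Take $V(\xi,\xi')=f(\rho)$, where $\rho$ is the distance from $\xi$ to $\xi'$ on the torus. The distance from $\xi_+$ to $\xi'_+$ is at most $R_{\dt}$, and $\hat\rho=|z|$ satisfies $\hat\rho\le\min\{\sqrt s/2,(1+\Lambda\dt)\rho\}$.

We have $f''=-\lambda f'$, and $f'(R_t)\ge f'(\hat\rho)(1-2\lambda|e\cdot W_t|)$ for $t<\tau$. By It\^o's formula,
\[
\EE f(R_{\dt})=f(\hat\rho)-2\lambda\int_0^{\dt}\EE[f'(R_t)\one_{t<\tau}]\,dt\le f(\hat\rho)-2\lambda\dt f'(\hat\rho)\big(P-2\lambda\sqrt{\dt}\big).
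\]
If $\hat\rho\ge\sqrt{\dt}$, then $P\ge\psi_1(1)>1/3$. In all cases, therefore, $\hat\rho\le\sqrt{\dt}+\frac32\sqrt s\,P$. If $\hat\rho>\rho$, then $f'(\rho)\le2f'(\hat\rho)$, and so
\[
f(\hat\rho)-f(\rho)\le2\Lambda\hat\rho\,\dt f'(\hat\rho)\le\dt f'(\hat\rho)\big(2\Lambda\sqrt{\dt}+\lambda P\big).
\]
This bound is trivial if $\hat\rho\le\rho$. Consequently,
\[
\EE f(R_{\dt})\le f(\rho)-\lambda f'(\hat\rho)P\dt+C\Lambda^2\Gamma\dt^{3/2}.
\]
Since $\lambda f'(\hat\rho)\ge3$ and $\overline w=2$, this implies~\eqref{eq:lyap}.
\end{proof}

In case (S), a function of the distance alone would have an exponentially large slope. We construct instead a function whose slope is large only near the barriers, which the trajectory rarely visits.

\begin{proof}[Proof in case (S)]
\emph{Step 1: construction.} Let $u(\xi)=\int_0^\xi w$ be the scale function of~\eqref{eq:macro}, so that $\frac12u''+\tilde bu'=0$. Let $S=u(1)\le e^H$. Choose $G$ with $G'=u^{-1}$. It is convex, and $G''(u(\xi))=1/w(\xi)$. Define $f$ on $[0,S]$ by
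\[
f(0)=0,\qquad f'(\delta)=1+4\log\frac{1+S}{1+\delta},
\]
so that $1\le f'\le8\Lambda$. For real $\xi,\xi'$ with $\rho=\xi'-\xi\in[0,1]$, set $a=u(\xi)$, $a'=u(\xi')$, $\delta=a'-a$ and
\[
\Phi(\xi,\xi')=f(\delta)+2\int_0^1G(a+t\delta)\,dt-G(a)-G(a').
\]
The function $\Phi$ is $C^2$ and vanishes for $\rho=0$. It is invariant under $(\xi,\xi')\mapsto(\xi+1,\xi'+1)$, since this changes $G$ by an affine function. As $G'(a+t\delta)\in[\xi,\xi']$, both $\partial_{a'}\Phi$ and $-\partial_a\Phi$ lie in $[f'(\delta)-\rho,f'(\delta)]$. Hence
\[
\Phi\ge0,\qquad|\partial_\xi\Phi|\le8\Lambda w(\xi),\qquad|\partial_{\xi'}\Phi|\le8\Lambda w(\xi').
\]

Let $\mathcal A=\frac12(\partial_\xi-\partial_{\xi'})^2+\tilde b(\xi)\partial_\xi+\tilde b(\xi')\partial_{\xi'}$, the generator of two reflection-coupled copies of~\eqref{eq:macro}. In the variables $(a,a')$, the drift disappears, and $2\mathcal A$ is the second derivative in the direction $(w(\xi),-w(\xi'))$. Therefore
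\[
2\mathcal A\Phi=f''(\delta)\overline w^2+2\int_0^1G''(a+t\delta)\big((1-t)w(\xi)-tw(\xi')\big)^2dt-\overline w\le\Big(f''(\delta)+\frac{2\rho}{\delta}\Big)\overline w^2-\overline w,
\]
where we used $\int_0^1G''(a+t\delta)\,dt=\rho/\delta$. Since $\rho\le\min\{1,\delta\}$, we have $2\rho/\delta\le4/(1+\delta)=-f''(\delta)$. We conclude that
\begin{equation}\label{eq:super}
\mathcal A(4\Phi)\le-2\overline w .
\end{equation}
For representatives $\xi\le\xi'\le\xi+1$, we define $V(\xi,\xi')=4\min\{\Phi(\xi,\xi'),\Phi(\xi',\xi+1)\}$. This function is symmetric on the torus, vanishes on the diagonal and has the required slope. In particular $V\le32\Lambda e^\Lambda$.

\emph{Step 2: one coarse step.} By symmetry, we may assume $0<\xi'-\xi<1$ and $V(\xi,\xi')=4\Phi(\xi,\xi')$. Let $\rho_0=10^{-4}\Lambda^{-2}$. We call the pair \emph{near} if its distance on the circle is at most $\rho_0$, and \emph{far} otherwise. Interpolate the coarse step by $Z_t=\xi+t\tilde b(\xi)+W_t$ and
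\[
Z'_t=\begin{cases}\xi'+t\tilde b(\xi')+W'_t&\text{(far)},\\ \xi'+\dt\big(\tilde b(\xi')-\tilde b(\xi)\big)+t\tilde b(\xi)+W'_t&\text{(near)}.\end{cases}
\]
In both cases $(Z_{\dt},Z'_{\dt})$ represents $(\xi_+,\xi_+')$. Let $\sigma$ be the minimum of $\tau$, $\dt$ and the first time at which $|W|=\rho_0/8$. We may assume $\Lambda\dt\le\rho_0/8$. Up to time $\sigma$, the following facts hold.
\begin{itemize}
\item We have $W'=-W$. The processes $Z$ and $Z'$ stay within $\rho_0/2$ of $\xi$ and $\xi'$, so their weights stay within a factor $2$ of $w(\xi)$ and $w(\xi')$.
\item We have $Z'-Z\in[0,1]$. In the far case, both points move by at most $\rho_0/4$. In the near case, $\tau$ is exactly the time at which $Z'-Z$ reaches the nearby endpoint of $[0,1]$.
\item The drifts of $Z$ and $Z'$ differ from $\tilde b(Z_t)$ and $\tilde b(Z'_t)$ by at most $2\Lambda\rho_0$. Moreover, $|Z'_0-\xi'|\le\Lambda\rho_0\dt$.
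\end{itemize}
It\^o's formula, the slope bounds and~\eqref{eq:super} give
\[
\EE\,4\Phi(Z_\sigma,Z'_\sigma)\le V(\xi,\xi')-\overline w\,\EE\sigma+192\Lambda^2\rho_0\,\overline w\dt\le V(\xi,\xi')-\overline w\,\EE\sigma+\overline w\dt/20 .
\]
Let $\mathcal E=\{\sup_{t\le\dt}|W_t|\ge\rho_0/8\}$. Outside $\mathcal E$, either $\sigma=\tau$ and $V(\xi_+,\xi'_+)=0$, or $\sigma=\dt$. In both situations $V(\xi_+,\xi'_+)\le4\Phi(Z_\sigma,Z'_\sigma)$. Also, $\EE\sigma\ge\dt(P-\PP(\mathcal E))$. By~\eqref{eq:tail}, the remaining error $(32\Lambda e^\Lambda+\overline w\dt)\PP(\mathcal E)$ is at most $\overline w\dt/20$. This proves~\eqref{eq:lyap}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

We apply Lemma~\ref{lem:rec} with
\[
\V(X,X')=\frac{V(\xi,\xi')}{\dt}+\overline w\,\big(\one_{\xi\ne\xi'}+\one_{X\ne X'}\big).
\]
In case (S), let $\mathcal B$ be the event that one of the three propagations $\C$, $\F$, $\C'$ has a displacement larger than $1/(100\Lambda)$. Each displacement is a $\mathcal N(0,\dt)$ variable plus a term bounded by $\Lambda\dt$. By~\eqref{eq:tail}, $\mathcal B$ contributes at most $\dt$ to any expectation of $\V$. Outside $\mathcal B$, the weights change by a factor at most $1.03$. In case (G), we take $\mathcal B=\emptyset$.

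\emph{Two coarse propagations.} If $\xi\ne\xi'$, then $\V(X,X')=V(\xi,\xi')/\dt+2\overline w$, and Lemma~\ref{lem:lyap} gives
\[
\EE\V(\C,\C')\le\frac{V(\xi,\xi')}{\dt}+\overline w\big(\tfrac1{10}-\varpi\big)+1.03\,\overline w(1+\varpi)+\dt\le\V(X,X')-\frac{\overline w}2 .
\]
If $\xi=\xi'$ and $X\ne X'$, then $g'=g$ and $\C=\C'$. Since $\V(X,X')=\overline w$, the same final inequality holds.

\emph{Replacing $\C$ by $\F$.} Outside $\mathcal B$, the slope bound on $V$ shows that
\[
\V(\F,\C')\le\V(\C,\C')+C\,\overline w\Big(\frac{\Gamma|x_M-\overline x_M|}{\dt}+\one_{\F\ne\C}\Big).
\]
By Lemma~\ref{lem:local}, we get $\EE\V(\F,\C')\le\EE\V(\C,\C')+C\Lambda^3\Gamma\theta\,\overline w$. For $C_*$ large, the last term is at most $q\overline w/8$. Together with the previous step, this gives~\eqref{eq:H1}. For $X'=X$, we have $\C'=\C$ and $\overline w=2w(\xi)$, and we obtain~\eqref{eq:H2}. Hence $a_k\le q^ka_0$.

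\emph{The initial sweep.} In case (G), $a_0=N$. In case (S), let $c_U=(\int_0^1e^{-U})^{-1}$. Since $|U'|\le2\Lambda$, we have $c_U\le2\Lambda$. Let $\chi$ be a periodic solution of
\[
\tfrac12\chi''+\tilde b\chi'=c_U-w,\qquad\text{that is,}\qquad(e^{-U}\chi')'=2(c_Ue^{-U}-1).
\]
The function $e^{-U}\chi'$ vanishes somewhere and has oscillation at most $2$. Thus $|\chi'|\le2w$, and the oscillation of $\chi$ is at most $2e^H$. It\^o's formula along $Z_t=\xi+t\tilde b(\xi)+W_t$ gives
\[
\EE\chi(Z_{\dt})-\chi(\xi)\le c_U\dt-\int_0^{\dt}\EE\big[w(Z_t)(1-2\Lambda|Z_t-\xi|)\big]dt\le\dt\big(2\Lambda-\tfrac12w(\xi)\big).
\]
The last step uses that $\log w$ is $2\Lambda$-Lipschitz and that $\Lambda\sqrt{\dt}$ is small. Summing along the initial coarse trajectory yields $\frac12\dt\,a_0\le2\Lambda T+2e^H$. In both cases, then, $a_0\le AN$.

\emph{Conclusion.} Since $w\ge1$, we have
\[
\PP(K>k)\le\sum_n\EE I^n_k\le ANq^k,\qquad \sum_{k\ge0}\sum_n\EE I^n_k\le N+\frac{ANq}{1-q}\le N(1+2Aq).
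\]
Finally, $I^n_k$ is $\G^n$-measurable. Given $\G^n$, a fine propagation takes on average at most $M+2\ell\le M(1+2/\ell)$ steps. This gives the bound on the total work.\qed

\section{Exact simulation}\label{sec:exact}

The only bias in Theorem~\ref{thm:law} comes from the matching. It can be removed when the fast solver has explicit regeneration times. Assume that the fast step is implemented as $y_{j+1}=\Psi(x_j,y_j,\upsilon_{j+1})$, with $\Psi$ periodic in $x$ and with independent, identically distributed $\upsilon_j$. Assume also that there is a set $\mathsf R$ such that
\begin{equation}\label{ass:regen}
\PP(\upsilon_j\in\mathsf R)\ge1/\Lambda,\qquad \Psi(x,y,\upsilon)\text{ does not depend on $y$ for }\upsilon\in\mathsf R .
\end{equation}
For the Euler--Maruyama discretization of~\eqref{eq:sde} on $\TT^d$, the transition density is bounded from below, and the splitting of~\cite{Num78} provides such a representation. The resulting $\Lambda$ may be exponential in $d$, which is why we treated~\eqref{ass:mix} first.

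We modify the memory and the matching as follows.
\begin{itemize}
\item Both $\C$ and $\F$ append to the memory the variables $\upsilon_{M-\ell+1},\dots,\upsilon_M$, which belong to $\omega$.
\item If none of these lies in $\mathsf R$, then $\F$ returns the memory $m=y_M$ instead.
\item When the memory is not a fast state, $\P$ runs~\eqref{eq:trial} once, with the stored variables $\upsilon$.
\end{itemize}

\begin{thm}\label{thm:exact}
Assume~\eqref{ass:lip}, \eqref{ass:mix} and~\eqref{ass:regen}. The output $(x_j,y_j)_{0\le j\le NM}$ of the modified algorithm has exactly the law of the chain~\eqref{eq:micro}, and Theorem~\ref{thm:main} holds for it.

In particular, fix $s$, $\Lambda$ and $q_0\in(0,1/2]$. There are $M$ and $c>0$ such that, for all $\eps,\beta\le c$, all $T\ge1$ that are multiples of $\dt$ and all $\eta\in(0,1)$, the algorithm uses $O(\log(T/\eps\eta))$ consecutive microscopic steps with probability at least $1-\eta$. Its expected total number of microscopic steps is at most $(1+4q_0)T/\eps$.
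\end{thm}

\begin{proof}
Applied to the result of a fine propagation, $\P$ returns the final fast state $y_M$ of that propagation. Indeed, either $y_M$ is stored, or the replay passes through a regeneration and coincides with the original from then on. The sequential process in the proof of Theorem~\ref{thm:law} is therefore the chain~\eqref{eq:micro} itself.

In Lemma~\ref{lem:local}, $\PP(\F\ne\C)$ increases by at most $(1-1/\Lambda)^\ell\le\Lambda/\ell\le2\Lambda\theta$. The other steps of the proof of Theorem~\ref{thm:main} are unchanged. For the last assertion, consider case (G). Choose $M$ large and then $c$ small, so that $q\le q_0$ and $2/\ell\le q_0$.
\end{proof}

\begin{rem}\label{rem:lower}
The growth in $\log T$ cannot be avoided. Consider an algorithm that evaluates $b$ and $\Psi$ only at $y^{\rm in}$ or at fast states produced by earlier evaluations, in at most $D$ rounds. Let the fast chain start at $0$ and move from $y\in\mathbb N$ to $0$ or $y+1$ with equal probabilities. Let $s=1$, $\eps\le1$, $x^{\rm in}=0$, $b=\pm\one_{y>D}$ and $\tilde b=0$. Our assumptions hold with $\Lambda=2$ and $\beta=2^{-D-1}$. The algorithm never evaluates $b$ at a state $y>D$, so its output has the same law for both signs.

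Suppose that $T>192\cdot4^D$. Then the mean of $\pm x_{T/\eps}$ is at least $2^{-D-2}T$. Its variance is at most $3T$, because the covariance of the indicators $\one_{y_j>D}$ at lag $i$ is at most $2^{-D-1-i}$. By Chebyshev's inequality, $x_{T/\eps}$ has the sign of $b$ with probability larger than $3/4$. The two reference laws are then more than $1/2$ apart. An accuracy of $1/4$ for both signs thus requires $D\ge\log_4(T/192)$.
\end{rem}

\section{Discussion and conclusions}\label{sec:concl}

We have shown that an effective dynamics can be used to simulate a nonlinear slow-fast stochastic system in parallel in time. The number of iterations is logarithmic in the horizon, and the total microscopic work is close to that of a sequential run. The proof does not require trajectories with a common noise to approach each other, at either level. It uses that the fast variables mix in law, and that the noise on the slow variables can absorb the modeling error.

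The results have limits. The coarse propagations are as many as the fine ones, and are performed sequentially. They take place in dimension $s$ and call neither $b$ nor $Q$, but their cost will decide the best $\dt$ in practice. The constants have not been optimized, and the algorithm has not been tested numerically. The bounds concern the scheme~\eqref{eq:micro}, and deteriorate if $\kappa\to0$ in~\eqref{eq:sde}. Without regeneration, we control the slow path together with the fast state at one time, but not the whole fast path.

Two questions seem the most interesting. The first is whether the polynomial dependence on the barriers persists for $s\ge2$, where no scale function is available. The second is the case in which the diffusion coefficient of the slow variable depends on the fast one, as happens for general nonlinear reaction coordinates~\cite{LL10}. Each slow increment then carries information of order one on the fast state, and a different memory would be needed.

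\appendix

\section{Proofs of Lemmas~\ref{lem:avg} and~\ref{lem:filter}}\label{sec:app}

\subsection*{Proof of Lemma~\ref{lem:avg}}

By~\eqref{ass:mix}, we have $\|Q_x^i(y,\cdot)-\mu_x\|\le4^{-\lfloor i/r\rfloor}$. The function
\[
\chi=\sum_{i\ge0}Q^i_{x_0}\big(b(x_0,\cdot)-\overline b(x_0)\big)
\]
is thus bounded by $3\Lambda^2$, and solves $\chi-Q_{x_0}\chi=b(x_0,\cdot)-\overline b(x_0)$. We write
\begin{align*}
b(x_j,y_j)-\overline b(x_0)={}&\big[\chi(y_j)-\chi(y_{j+1})\big]+\big[\chi(y_{j+1})-Q_{x_j}\chi(y_j)\big]\\
&+\big[(Q_{x_j}-Q_{x_0})\chi(y_j)+b(x_j,y_j)-b(x_0,y_j)\big].
\end{align*}
The first bracket telescopes. The second is a martingale increment bounded by $6\Lambda^2$. After summation over $j<J$ and multiplication by $\eps$, these two contribute at most $C\Lambda^2\sqrt{\eps t}$ in expectation. By~\eqref{ass:lip}, the third bracket is at most $7\Lambda^3|x_j-x_0|$. Since $\EE|x_j-x_0|\le\Lambda t+\sqrt{st}\le C\sqrt t$, it contributes at most $C\Lambda^3t^{3/2}$.\qed

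\subsection*{Proof of Lemma~\ref{lem:filter}}

Let $v$ be regular. Any partial product of the factors of $L$ has a logarithm bounded in absolute value by
\[
4s\Lambda\ell\sqrt\eps+\tfrac12\Lambda^2\ell\eps\le5s\Lambda\ell\sqrt\eps\le1/16 .
\]
This proves the first claim.

For the chain~\eqref{eq:micro}, we have $|v_i|\le\Lambda\sqrt\eps+|\gamma_i|\le1+|\gamma_i|$, and $\EE e^{|\gamma_i|}\le(2\sqrt e)^s\le e^{2s}$. If $v$ is not regular, the sum of the $\ell$ corresponding $|\gamma_i|$ exceeds $3s\ell$. By Markov's inequality, this has probability at most $e^{-s\ell}$.

Given $(x_{i-1},y_{i-1})$, the increment $v_i$ is Gaussian with mean $\sqrt\eps\,b(x_{i-1},y_{i-1})$, and is independent of $y_i$. By Bayes' formula, $\mathrm{Law}(y_j\mid x_0,\dots,x_j)$ is thus given by the same expression as $\pi_{x_j,v}$, except that $\hat y_0$ has the law $\mathrm{Law}(y_{j-\ell}\mid x_0,\dots,x_{j-\ell})$. Under the normalized weight $L$, the sequence $(\hat y_i)$ is again a Markov chain, and its transition kernels do not depend on the law of $\hat y_0$. It is therefore enough to show that each of its $r$-step kernels contracts total variation by a factor $1/2$.

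Let $\hat Q=Q_{\hat x_i}\cdots Q_{\hat x_{i+r-1}}$ be an unweighted $r$-step kernel. By~\eqref{ass:lip},
\[
\|\hat Q(y,\cdot)-Q^r_{\hat x_i}(y,\cdot)\|\le r\Lambda\cdot4s\ell\sqrt\eps\le1/16 .
\]
With~\eqref{ass:mix}, this shows that $\hat Q(y,\cdot)$ and $\hat Q(y',\cdot)$ have a common part of mass at least $5/8$. The weighted kernel is obtained from $\hat Q$ by multiplying by a conditional expectation of a partial product of $L$, and normalizing. It is hence at least $e^{-1/8}\hat Q$. Any two of its rows have a common part of mass at least $\frac58e^{-1/8}>\frac12$, which gives the contraction. There are $\lfloor\ell/r\rfloor$ disjoint blocks of $r$ steps, and the lemma follows.\qed

\end{document}
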